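\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Leveraging Reviews without Knowing Values:\\ Sharp Regret for Every Type Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shoppers judge an unfamiliar product by the reviews of people like them, and they demand a discount when such reviews are scarce. Guo, Haghtalab, Kandasamy and Vitercik modeled the resulting pricing problem with $d$ buyer types and $T$ rounds. They obtained $\tilde O(T^{2/3}d^{1/3})$ regret for a seller who knows the \emph{ex-ante} value of every type, and left the case of unknown values open.

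We solve this problem with an algorithm that knows neither the values, nor the type distribution, nor $d$. For \emph{every} type distribution, its worst-case regret is within a universal constant factor of the best achievable by a fully informed seller. We also determine the leading constant of the minimax regret. If $\eta$ is the buyers' confidence parameter and $L=\ln(T/\eta)$, then for $2\le d=o(T/L)$ the minimax regret is $(1+o(1))\kappa_d(2LT^2)^{1/3}$, whether or not the values are known. Here $\kappa_d\sim(3d)^{1/3}$ is given by an explicit recursion. Finally, we find the minimax rate when buyers leave reviews with type-dependent probabilities, and show that a seller can attain it without reading any review.
\end{abstract}

\section{Introduction}

A shopper who has never tried a product learns what it is worth to her from the reviews of similar customers. If there are few of these, she buys only at a low price. If she does not buy, she adds no review, and the next customer like her is just as uncertain. Prices therefore determine both what the seller earns today and whom he can sell to tomorrow.

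Guo, Haghtalab, Kandasamy and Vitercik~\cite{GHKV} turned this into an online learning problem. Each of $T$ buyers has one of $d$ types, drawn from an unknown distribution $\cP=(q_1,\dots,q_d)$. A buyer is guaranteed to purchase when the price is at most a lower confidence bound on her \emph{ex-ante} value, computed from the reviews of her type. Their main theorem gives regret $\tilde O(T^{2/3}d^{1/3})$, which improves to $\tilde O(\sqrt{T/q_{\min}})$ when the smallest probability $q_{\min}$ is large enough. They also prove lower bounds of these orders for a particular family of distributions.

Their seller is told the \emph{ex-ante} values $\theta_1,\dots,\theta_d$ in advance, and they pose the removal of this assumption as an open problem. We study a seller who has only the reviews that the buyers themselves see.

\subsection{Our contributions}

Let $L=\ln(T/\eta)$, where $\eta$ is the buyers' confidence parameter, and write $q(Q)=\sum_{i\in Q}q_i$. Our results are expressed through
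\begin{equation}\label{eq:psi}
\Psi=\min_{Q\subseteq[d]}\psi(Q),\qquad
\psi(Q)=T\bigl(1-q(Q)\bigr)+\sqrt{\frac{2LT}{\min_{i\in Q}q_i}},\qquad \psi(\emptyset)=T.
\end{equation}
The first term of $\psi(Q)$ is the cost of ignoring the types outside $Q$. The second is the total discount needed to keep the rarest type in $Q$ buying.

\begin{enumerate}
\item \emph{Unknown values, every distribution.} One algorithm, given only $T$ and $\eta$, has regret $O(\Psi)$ on every instance. For every $\cP$, there are values on which even a fully informed seller has regret $\Omega(\Psi)$. Both bounds are $(1+o(1))\Psi$ when $\Psi=o(T)$ and $\ln d=o(L)$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
\item \emph{The minimax constant.} For all $2\le d=o(T/L)$, the minimax regret is asymptotic to $\kappa_d(2LT^2)^{1/3}$, and the same algorithm attains it (Corollary~\ref{cor:main}). For $d\to\infty$ this is $(6dLT^2)^{1/3}$.
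\item \emph{Two stronger statements are false.} The condition $\ln d=o(L)$ in item~1 cannot be dropped. Also, no algorithm is within a constant factor of the informed seller on each individual instance (Proposition~\ref{prop:limits}).
\item \emph{Missing reviews.} If type $i$ leaves a review only with probability $\pi_i$, the minimax regret is $\Theta((DLT^2)^{1/3})$, where $D=\sum_i1/\pi_i\le T/L$ and $d\ge2$ (Theorem~\ref{thm:silent}). This answers a second question of~\cite{GHKV}.
\end{enumerate}

The bound $O(\Psi)$ recovers both regimes of~\cite{GHKV} and can be polynomially smaller. For example, if $q_i\propto i^{-2}$ then $\Psi=O(T^{3/4}L^{1/4})$ for all $d$, whereas $T^{2/3}d^{1/3}$ is vacuous for $d\ge T$.

\paragraph{Key technical challenges.}
A buyer who declines reveals nothing, so the seller cannot tell a low value from a lack of reviews. Moreover, the revenue of a fixed price is discontinuous in the values, so accurate value estimates do not give accurate revenue estimates. A sharp constant raises a further difficulty. Confidence intervals that hold with probability $1-1/T$ can be as wide as the buyers' own, and using them would change the leading term.

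\paragraph{Algorithm overview.}
The first phase gives the item away until an empirical version of~\eqref{eq:psi} signals that further sampling is not worth its cost. It returns the empirical minimizer $Q$. The second phase keeps an active subset of $Q$ and prices so that all active types buy, which makes their data uncensored. At geometrically spaced times, it finds the lowest price with nearly maximal empirical revenue and drops the types whose average review is below that price.

\paragraph{Regret upper bound and proof overview.}
We never estimate the revenue of a fixed price. Instead, we compare the true revenue at $p$ with the empirical revenue at a slightly \emph{lower} price, and conversely. These comparisons are stable. We also use narrow tolerances and allow the algorithm to discard the optimal price by mistake. The optimal revenue from the active set then serves as a potential, and we show that its expected total decrease is small.

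\paragraph{Regret lower bound and proof overview.}
A seller might try to beat $\Psi$ by targeting different types at different times. However, a type collects reviews only while it is targeted. We sort the rounds by the rarest type that is willing to buy and apply Chebyshev's sum inequality. This shows that, to leading order, the regret of any policy is at least an average of the numbers $\psi(Q)$.

\subsection{Related work}

\paragraph{Learning to price from reviews.}
The closest work is~\cite{GHKV}; our comparisons refer to its arXiv version. With known values and a tuned parameter, its Theorem~4.1 gives $O((dLT^2)^{1/3})$ for $d\le T/L$. Its minimax lower bound is $\frac14((d-1)T^2\ln(1/\eta))^{1/3}-2\sqrt T$. We take from that paper the model, the free first phase, and the rule of pricing at the smallest confidence bound of an active type. The idea of a hard instance in which all types have the same value is also theirs. Other models of buyers who learn from reviews appear in~\cite{Acemoglu,Crapis,Ifrach}. Learning on both sides of the market has recently been studied for cold-start pricing of services~\cite{Du} and for menus with signaling~\cite{Balcan}, in different models.

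\paragraph{Learning to price when buyers know their values.}
Kleinberg and Leighton~\cite{KL} showed that the regret is $\tilde\Theta(T^{2/3})$ when only purchases are observed. Zhao and Chen~\cite{ZC} obtain $\tilde O(\sqrt T)$ under one-sided feedback by playing the lowest surviving arm, and our second phase descends from that scheme. Dai, Lin and Slivkins~\cite{DLS} give instance-wise guarantees for pricing with menus.

\paragraph{Bandit techniques.}
Confidence levels that depend on the ratio of the horizon to the sample size are a standard way to remove logarithms~\cite{AB,AO}. Leaving an arm when it falls short of a target, as we do in Section~\ref{sec:silent}, is familiar from infinite-armed bandits~\cite{CH}.

\section{Notation and online learning setup}

We use the model of~\cite{GHKV}, except that the values are hidden from the seller. Type $i\in[d]$ has probability $q_i>0$ and an \emph{ex-post} value distribution on $[0,1]$ with mean $\theta_i$. In round $t\in[T]$:
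\begin{enumerate}
\item The seller posts a price $p_t\in[0,1]$.
\item A buyer of type $i_t\sim\cP$ arrives, independently of the past, and decides whether to buy. Her decision is $b_t\in\{0,1\}$.
\item If she buys, she pays $p_t$ and publishes her type and an independent draw of her \emph{ex-post} value.
\end{enumerate}
Throughout, $T\ge4$ and $\eta\in(0,1]$, so $L>1$. The letters $C$ and $c$ denote positive universal constants that may change from line to line, and $x_+=\max\{x,0\}$.

\subsection{Buyers' purchasing model}

Let $N_{i,t}$ be the number of reviews of type $i$ before round $t$, and let $\hat\theta_{i,t}$ be their mean. Put $L_t=\ln(t/\eta)\le L$ and
\[
\LB_{i,t}=\Bigl(\hat\theta_{i,t}-\sqrt{L_t/(2N_{i,t})}\Bigr)_+,
\]
with $\LB_{i,t}=0$ if $N_{i,t}=0$. In round $t$, each type has a threshold determined by the past reviews. We call the type \emph{willing} if $p_t$ is at most its threshold, and a buyer purchases exactly when her type is willing. Buyers are \emph{$\eta$-pessimistic}: the threshold of type $i$ is at least $\LB_{i,t}$. It is otherwise arbitrary.

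\subsection{Regret}

For $S\subseteq[d]$, let $\rev(p,S)=p\,q(\{i\in S:\theta_i\ge p\})$ and $V(S)=\max_{p\in[0,1]}\rev(p,S)$. The regret is
\[
R_T=T\,V([d])-\sum_{t=1}^Tp_tb_t .
\]
Removing types of total probability $\beta$ from $S$ lowers $V(S)$ by at most $\beta$. By~\eqref{eq:psi}, we have $\sqrt T\le\Psi\le T$. Our relative error will be
\[
\gamma=L^{-1/3}+(\Psi/T)^{1/3}\le2 .
\]

\section{Online Pricing Algorithm}

The algorithm takes $T$ and $\eta$ as input and halts after round $T$.

\paragraph{Phase 1: selecting types.}
For $j=0,1,2,\dots$, set
\[
B_j=2^j\sqrt{LT},\qquad \gamma_j=L^{-1/3}+(B_j/T)^{1/3},\qquad n_j=\lceil900\gamma_jB_j\rceil,
\]
and do the following.
\begin{enumerate}
\item Post the price $0$ through round $n_j$. If $n_j\ge T$, this lasts until the end.
\item Let $\bar q$ be the empirical type distribution so far. Define $\bar\psi$ by~\eqref{eq:psi} with $\bar q$ in place of $q$. Let $Q$ minimize $\bar\psi$ over the nonempty sets of observed types.
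\item If $\bar\psi(Q)\le B_j$, end the phase and return $Q$ and $\bar\lambda=\min_{i\in Q}\bar q_i$.
\end{enumerate}
The minimizer consists of the most frequent types, so it can be found by sorting.

\paragraph{Phase 2: pricing.}
Let $m=|Q|$ and
\[
a=\min\left\{\Bigl(\frac mT\Bigr)^{1/3},\ \sqrt{\frac{\ln(2m)}{\bar\lambda T}}\right\}.
\]
We say that \emph{trimming is on} if the first term attains the minimum. Number the rounds of this phase $s=1,2,\dots$. Set $S=Q$ and post the price $0$ in round $s=1$. For $u=1,2,4,\dots$, \emph{stage} $u$ consists of the rounds $s=u+1,\dots,2u$ and has tolerance $a_u=a(T/u)^{3/4}$.
\begin{enumerate}
\item At the start of the stage, for $i\in S$, let $\hat q_i$ be the fraction of the first $u$ rounds of the phase in which type $i$ bought. Let $\hat\theta_i$ be the mean of all its reviews. For $A\subseteq S$, put
\[
\widehat\rev(p,A)=p\,\hat q(\{i\in A:\hat\theta_i\ge p\}),\qquad \hat V(A)=\max_{p\in[0,1]}\widehat\rev(p,A).
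\]
\item Let $\ell$ be the smallest $p\in[0,1]$ with $\widehat\rev(p,S)\ge\hat V(S)-6a_u$. It exists by upper semicontinuity. Remove from $S$ all types with $\hat\theta_i<\ell$.
\item In each round $t$ of the stage, if trimming is on, first remove from $S$ all types with $\hat\theta_{i,t}<\ell-2a_u$. Then post $p_t=\min_{i\in S}\LB_{i,t}$, or $0$ if $S$ is empty.
\end{enumerate}
Types in $S$ are called \emph{active}. An active type has been willing in every round so far, so all its arrivals have been observed. Trimming prevents a few types with unlucky reviews from holding down the price when $m$ is large.

\section{Regret upper bounds}

\begin{theorem}\label{thm:upper}
Let $\bar d=\min\{d,T\}$. For every type distribution, all value distributions, and all $\eta$-pessimistic buyers, the algorithm satisfies
\[
\E[R_T]\le(1+C\gamma)\Psi+C\min\left\{\Psi\sqrt{\frac{\ln(2\bar d)}{L}},\ d^{1/3}T^{2/3}\right\}.
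\]
In particular, $\E[R_T]\le C\Psi$.
\end{theorem}

Let $\mathcal R(\cP)$ be the infimum, over algorithms that may depend on $\cP$, of the worst-case expected regret over value distributions and thresholds. Let $\mathcal R_d$ be the minimax expected regret over all instances with $d$ types. Define $\kappa_1=0$, and let $\kappa_j$ be the positive solution of
\[
\kappa_j-\kappa_{j-1}=\kappa_j^{-2}.
\]
Thus $\kappa_2=1$ and $\kappa_3\approx1.466$. Lemma~\ref{lem:kappa} shows that $\kappa_d^3/d\to3$.

\begin{corollary}\label{cor:main}
The following hold whether or not the seller is told the values. Our algorithm attains all the upper bounds.
\begin{enumerate}
\item[(a)] For every $\cP$, we have $\Psi/56\le\mathcal R(\cP)\le C\Psi$.
\item[(b)] If $T\to\infty$, $\Psi=o(T)$ and $\ln d=o(L)$, then $\mathcal R(\cP)=(1+o(1))\Psi$. In particular, for fixed $\cP$ and $\eta$, we have $\mathcal R(\cP)\sim\sqrt{2T\ln T/q_{\min}}$.
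\item[(c)] For $2\le d\le T/L$,
\[
\mathcal R_d=\kappa_d\,(2LT^2)^{1/3}\Bigl(1+O\bigl(L^{-1/3}+(dL/T)^{1/9}\bigr)\Bigr).
\]
\end{enumerate}
\end{corollary}

The corollary combines Theorem~\ref{thm:upper} with Theorem~\ref{thm:lower}, and is proved in Appendix~\ref{app:minimax}.

\begin{proof}[Proof sketch of Theorem~\ref{thm:upper}]
Phase 1 lasts $O(\gamma\Psi)$ rounds in expectation and finds a set with $\psi(Q)\approx\Psi$. In Phase 2, ignoring the types outside $Q$ and offering the discounts that buyers require together cost about $\psi(Q)$. Learning the values and frequencies costs a further $O(aT)$, which gives the last term of the bound.
\end{proof}

\subsection{Proof of the regret upper bound (Theorem~\ref{thm:upper})}

We use two concentration bounds, proved in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:count}
Suppose $\sum_iq_i\le1$, and let $X_{i,u}\sim\Bin(u,q_i)$ for $i\in[d]$ and $u\in[T]$, with arbitrary dependence. With probability at least $1-2/T$, for all $i$ and $u$,
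\begin{equation}\label{eq:count}
\bigl|\sqrt{X_{i,u}}-\sqrt{uq_i}\bigr|\le3\sqrt L .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:max}
Let $\bar v_N$ be the mean of the first $N$ terms of an i.i.d.\ sequence in $[0,1]$ with mean $\theta$. For $N_0\ge1$ and $x>0$, we have $\Pr[\sup_{N\ge N_0}|\bar v_N-\theta|>x]\le2e^{-2N_0x^2}$.
\end{lemma}

The theorem is trivial if $\Psi=T$, so assume $\Psi<T$. Then a minimizer $Q^*$ of $\psi$ is nonempty, and $\Psi\ge\sqrt{2LT}$.

Draw in advance an infinite i.i.d.\ sequence of types. Independently, draw for each type an infinite sequence of \emph{ex-post} values, to be used in order of purchase. Let $\bar v_{i,N}$ be the mean of the first $N$ values of type $i$.

Let $n\le T$ be the length of Phase 1, and let $\cF$ be the $\sigma$-field generated by its types. Phase 1 looks only at types. Hence conditioning on $\cF$ does not change the joint law of the later types and the value sequences. Let $\cG\in\cF$ be the event that~\eqref{eq:count} holds for the arrival counts of the first $u$ rounds, for all $u\le n$. Then $\Pr[\cG^c]\le2/T$. If $n<T$, put
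\[
\lambda=\min_{i\in Q}q_i,\qquad W=\sqrt{2LT/\lambda}.
\]

\begin{claim}\label{cl:phase1}
There is a random variable $\Delta\ge0$ with $\E\Delta\le\gamma\Psi$ such that, on $\cG$, we have $n\le C(\gamma\Psi+\Delta)$. If moreover $n<T$, then
\[
\psi(Q)\le\Psi+n+2\Delta,\qquad \bar\lambda/2\le\lambda\le2\bar\lambda,\qquad W^{3/2}T^{-1/2}\le n .
\]
\end{claim}

\begin{proof}
Consider an index $j$ with $n_j<T$. Then $B_j\le T$ and $\gamma_j\le2$. Let $\lambda_j=LT/B_j^2$ and $H_j=\{i:q_i\ge\lambda_j\}$. Let $\mu_j$ be the probability of $[d]\setminus H_j$, and let $\bar\mu_j$ be its frequency among the first $n_j$ types. Define
\[
\Delta_j=T(1+1/\gamma_j)\bigl(\sqrt{\mu_j}-\sqrt{\bar\mu_j}\bigr)^2,\qquad \Delta=\sum_{j:\,n_j<T}\Delta_j .
\]
If $\mu_j=0$ then $\Delta_j=0$. Otherwise $\E(\sqrt{\mu_j}-\sqrt{\bar\mu_j})^2\le\mathrm{Var}(\bar\mu_j)/\mu_j\le1/n_j$. Therefore
\[
\E\Delta_j\le\frac{3T}{\gamma_jn_j}\le\frac{T}{300\gamma_j^2B_j}\le\frac{2^{-j}L^{1/6}\sqrt T}{300}.
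\]
Since $\gamma\Psi\ge L^{1/6}\sqrt T$, we get $\E\Delta\le\gamma\Psi$.

Now work on $\cG$, and suppose that the test with index $j$ is performed. Using $B_j/T\le\gamma_j^3$, for every $i$ we have
\[
\bigl|\sqrt{\bar q_i}-\sqrt{q_i}\bigr|\le3\sqrt{L/n_j}\le\tfrac{\gamma_j}{10}\sqrt{\lambda_j}.
\]
So $\bar q_i\ge2\lambda_j$ implies $i\in H_j$. Also, for $i\in H_j$, both $\bar q_i/q_i$ and $q_i/\bar q_i$ are at most $(1-\gamma_j/10)^{-2}\le\min\{2,1+\gamma_j\}$. The first fact shows that every nonempty $A$ with $\psi(A)\le B_j$ or $\bar\psi(A)\le B_j$ lies in $H_j$.

For nonempty $A\subseteq H_j$, write $1-q(A)=\mu_j+q(H_j\setminus A)$, and similarly for $\bar q$. Apply the second fact to the types in $H_j$. Apply $(x+y)^2\le(1+\gamma_j)x^2+(1+1/\gamma_j)y^2$ to compare $\mu_j$ with $\bar\mu_j$. This gives
\begin{equation}\label{eq:compare}
\psi(A)\le(1+\gamma_j)\bar\psi(A)+\Delta,\qquad \bar\psi(A)\le(1+\gamma_j)\psi(A)+\Delta .
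\end{equation}

Taking $A=Q^*$ shows that the test succeeds if $B_j\ge3\Psi+\Delta$. Let $J$ be the last index reached, so $n=\min\{n_J,T\}$. Either $J=0$ or the test with index $J-1$ failed. In both cases $B_J\le6\Psi+2\Delta$. There are three possibilities.
\begin{itemize}
\item If $\Delta\le\Psi$, then $B_J\le8\Psi$ and $\gamma_J\le2\gamma$, so $n\le C\gamma\Psi$.
\item If $\Psi<\Delta<T$, then $B_J\le8\Delta$ and $\gamma_J\le3$, so $n\le C\Delta$.
\item If $\Delta\ge T$, then $n\le\Delta$.
\end{itemize}

Finally, suppose $n<T$, so $\bar\psi(Q)\le B_J$ and $Q\subseteq H_J$. We have $\bar\psi(Q)\le\Psi+\gamma_JB_J+\Delta$. This is immediate if $\Psi\ge B_J$, and otherwise follows from~\eqref{eq:compare} with $A=Q^*$. Applying~\eqref{eq:compare} to $Q$ now gives
\[
\psi(Q)\le\Psi+2\gamma_JB_J+2\Delta\le\Psi+n+2\Delta.
\]
The inclusion $Q\subseteq H_J$ gives the bounds on $\lambda$. It also gives $W\le\sqrt2B_J$, so $W^{3/2}T^{-1/2}\le2\gamma_JB_J\le n$.
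\end{proof}

Fix an outcome of Phase 1 in $\cG$ with $n<T$. Until the last step of the proof, all probabilities are conditional on $\cF$. Let $X_{i,u}$ count the arrivals of type $i$ in the first $u$ rounds of Phase 2. Define
\[
\xi_u=\sum_{i\in Q}\Bigl|\frac{X_{i,u}}u-q_i\Bigr|,\qquad
\delta_{i,u}=\sup_{N\ge\max\{1,X_{i,u}\}}|\bar v_{i,N}-\theta_i|,\qquad
w_s=\min\left\{1,\sqrt{\frac{L}{2\min_{i\in Q}X_{i,s-1}}}\right\}.
\]
We next choose a radius $r_u$ and a set $F_u$ of exceptional types.
\begin{itemize}
\item If trimming is on, let $r_u=a_u$ and $F_u=\{i\in Q:\delta_{i,u}>a_u\}$.
\item Otherwise, let $r_u=\max_{i\in Q}\delta_{i,u}$ and $F_u=\emptyset$.
\end{itemize}
In both cases, the review mean of each active type outside $F_u$ stays within $r_u$ of its true value throughout stage $u$. Put $\beta_u=q(F_u)$ and
\[
\epsilon_u=\beta_u+r_u\Ind(r_u>a_u)+\xi_u\Ind(\xi_u>a_u).
\]

\begin{claim}\label{cl:stage}
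Let $S$ be the active set just before stage $u$. During the stage, the value $V$ of the active set falls by at most $7\epsilon_u$. If round $t$ belongs to the stage, is round $s$ of the phase, and has active set $S_t$, then
\[
p_t\,q(S_t)\ge V(S)-15a_u-3\epsilon_u-w_s .
\]
\end{claim}

\begin{proof}
We drop the subscript $u$ from $r,F,\beta,\xi,\epsilon$. Let $E=r+\beta+\xi\le3a_u+\epsilon$. For $A\subseteq S$ and $p\in[0,1]$, we have
\begin{equation}\label{eq:shift}
\widehat\rev((p-r)_+,A)\ge\rev(p,A)-E,\qquad \rev((p-r)_+,A)\ge\widehat\rev(p,A)-E .
\end{equation}
Indeed, for $i\in A\setminus F$, if one of $\theta_i,\hat\theta_i$ is at least $p$, then the other is at least $(p-r)_+$. Lowering the price costs at most $r$. Excluding $F$, measured under $q$, costs at most $\beta$. Passing between $q$ and $\hat q$ costs at most $\xi$. In particular, $|V(A)-\hat V(A)|\le E$.

Let $S'=\{i\in S:\hat\theta_i\ge\ell\}$. Suppose first that $\max\{r,\beta,\xi\}\le a_u$, and let $p^\circ$ attain $V(S)$. By~\eqref{eq:shift},
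\[
\widehat\rev((p^\circ-r)_+,S)\ge\hat V(S)-2E\ge\hat V(S)-6a_u,
\]
so $\ell\le(p^\circ-r)_+$. Every $i\in S\setminus F$ with $\theta_i\ge p^\circ$ is then in $S'$, and $V(S')\ge V(S)-\beta$.

Suppose instead that $\max\{r,\beta,\xi\}>a_u$. Then $E\le3\epsilon$. The empirically optimal price is at least $\ell$, so $\hat V(S')=\hat V(S)$. Hence $V(S')\ge V(S)-2E\ge V(S)-6\epsilon$.

Each $i\in S'\setminus F$ has $\hat\theta_{i,t}\ge\ell-2r$ throughout the stage. Thus trimming removes only types in $F$, which proves the first assertion. Moreover, every $i\in S_t$ has $\hat\theta_{i,t}\ge\ell-2r$, whether or not trimming is on. Since $\LB_{i,t}\ge\hat\theta_{i,t}-w_s$ for $i\in S_t$,
\begin{align*}
p_tq(S_t)&\ge\ell\,q(S_t)-2r-w_s\ \ge\ \ell\,\hat q(S')-\xi-\beta-2r-w_s\\
&\ge\hat V(S)-6a_u-2E-w_s\ \ge\ V(S)-6a_u-3E-w_s .\qedhere
\end{align*}
\end{proof}

Given the past, the expected revenue of round $t$ is at least $p_tq(S_t)$. Also $V(Q)\ge V([d])-(1-q(Q))$. Summing Claim~\ref{cl:stage} over the rounds gives
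\begin{equation}\label{eq:split}
\E[R_T\mid\cF]\le\underbrace{n+1}_{Z_1}+\underbrace{T(1-q(Q))}_{Z_2}+\E\Biggl[\,\underbrace{\sum_{s=2}^Tw_s}_{Z_3}+\underbrace{\sum_u(15ua_u+7T\epsilon_u)}_{Z_4}\Biggm|\cF\Biggr],
\end{equation}
where $u$ ranges over the powers of two below $T$. The term $Z_3$ comes from the buyers' uncertainty, and $Z_4$ from the seller's.

\begin{claim}\label{cl:Z3}
$\E[Z_3\mid\cF]\le W+Cn$.
\end{claim}

\begin{proof}
The event that~\eqref{eq:count} fails for the counts $X_{i,s}$ contributes at most $2$. Suppose it holds, and let $z_s=\sqrt{L/(2\lambda s)}=W/(2\sqrt{sT})$. If $z_s\le1/9$, then
\[
w_{s+1}\le\frac{z_s}{1-3\sqrt2z_s}\le z_s+9z_s^2.
\]
Otherwise $w_{s+1}\le1\le27z_s^{3/2}$. In both cases $w_{s+1}\le z_s+27z_s^{3/2}$. Summing gives $Z_3\le W+CW^{3/2}T^{-1/2}$, and Claim~\ref{cl:phase1} applies.
\end{proof}

\begin{claim}\label{cl:Z4}
$\E[Z_4\mid\cF]\le CaT$.
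\end{claim}

\begin{proof}
We have $\sum_uua_u=aT^{3/4}\sum_uu^{1/4}\le CaT$. It therefore suffices to prove $\E\epsilon_u\le Ca(u/T)^{1/4}$.

First, $\E\xi_u\le\sum_{i\in Q}\sqrt{q_i/u}\le\sqrt{m/u}$. Changing one arrival changes $\xi_u$ by at most $2/u$, so McDiarmid's inequality gives $\Pr[\xi_u>\sqrt{m/u}+x]\le e^{-ux^2/2}$. Since $m\le T$ and $m\bar\lambda\le1$, we have $m/T\le2a^2$. Hence $\E\xi_u^4\le C(m/u)^2\le Ca^4(T/u)^2$, and
\begin{equation}\label{eq:fourth}
\E[\xi_u\Ind(\xi_u>a_u)]\le\frac{\E\xi_u^4}{a_u^3}\le Ca(u/T)^{1/4}.
\end{equation}

Next, $X_{i,u}$ is independent of the values. By Lemma~\ref{lem:max}, for $0<x\le1$,
\[
\Pr[\delta_{i,u}>x]\le2\E e^{-2x^2X_{i,u}}\le2\exp\bigl(-uq_i(1-e^{-2x^2})\bigr)\le2e^{-uq_ix^2/2}.
\]
The resulting bound is trivial for $x>1$.

If trimming is on, then $r_u\Ind(r_u>a_u)=0$ and $a^3=m/T$. Using $ye^{-y}\le1/2$,
\[
\E\beta_u\le\sum_{i\in Q}2q_ie^{-uq_ia_u^2/2}\le\frac{2m}{ua_u^2}=2a(u/T)^{1/2}.
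\]
If trimming is off, then $\beta_u=0$ and $\Pr[r_u>x]\le2me^{-u\lambda x^2/2}$. Using $\lambda\ge\bar\lambda/2$,
\[
\E r_u^4\le C\Bigl(\frac{\ln(2m)}{u\lambda}\Bigr)^2\le Ca^4(T/u)^2 .
\]
So~\eqref{eq:fourth} also holds with $r_u$ in place of $\xi_u$.
\end{proof}

Since $Z_2+W=\psi(Q)$, inequality~\eqref{eq:split} gives $\E[R_T\mid\cF]\le\psi(Q)+Cn+CaT$. From $m\le\bar d$ and $\bar\lambda\ge\lambda/2$ we get
\[
aT\le\min\Bigl\{d^{1/3}T^{2/3},\ \psi(Q)\sqrt{\ln(2\bar d)/L}\Bigr\}.
\]
Now use Claim~\ref{cl:phase1} and $\ln(2\bar d)\le2L$. On $\cG$,
\[
\E[R_T\mid\cF]\le\Psi+C(\gamma\Psi+\Delta)+C\min\Bigl\{d^{1/3}T^{2/3},\ \Psi\sqrt{\ln(2\bar d)/L}\Bigr\}.
\]
This also holds when $n=T$, because then $R_T\le n$. The event $\cG^c$ contributes at most $2\le2\gamma\Psi$. Taking expectations proves Theorem~\ref{thm:upper}.\qed

\section{Regret lower bounds}

\begin{theorem}\label{thm:lower}
For every $\cP$, there are value distributions and $\eta$-pessimistic thresholds such that every seller, even one who knows the whole instance, has
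\[
\E[R_T]\ge\max\{1/56,\ 1-C\gamma\}\,\Psi .
\]
\end{theorem}

\begin{proof}
\textbf{Construction.} Every \emph{ex-post} value equals $1$, and the threshold of type $i$ is exactly $\LB_{i,t}$. Thus $V([d])=1$.

\paragraph{Set up and notation.}
Order the types so that $q_1\ge\dots\ge q_d$. Put $\omega=\sqrt{\Psi/T}\le1$ and
\[
M_j=\sum_{i>j}q_i,\qquad c_0=0,\qquad c_j=\min\bigl\{\sqrt{2L/q_j},\ \Psi/\sqrt T\bigr\}\quad(j\ge1).
\]
The sequence $c_j$ is nondecreasing. By the definition of $\Psi$,
\begin{equation}\label{eq:each}
M_j+c_j/\sqrt T\ge\Psi/T\qquad(0\le j\le d).
\end{equation}
Let $j_t$ be the largest willing type in round $t$, or $0$ if there is none. Let $u_t=|\{s\le t:j_s\ge j_t\}|$. Given the past and the price, the expected regret $g_t\ge0$ of round $t$ is at least $1-p_t(1-M_{j_t})$.

Whether type $i$ is willing is decided before $i_t$ is drawn. So the indicators $\Ind(i_t=i)$, read along the rounds in which $i$ is willing and then continued by independent coins, are i.i.d.\ Bernoulli$(q_i)$. Apply Lemma~\ref{lem:count} to their partial sums, and work on its event. If $j_t\ge1$, then type $j_t$ was willing in at most $u_t$ earlier rounds. Therefore
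\[
\sqrt{N_{j_t,t}}\le\sqrt{q_{j_t}u_t}+3\sqrt L .
\]

\paragraph{Lower bounding the instantaneous regret.}
Define $h(u)=1/(2\sqrt u+5\omega\sqrt T)$ and $z_t=c_{j_t}h(u_t)$. Since $c_j\le\omega^2\sqrt T$, we have $z_t\le\omega/5$. If $j_t\ge1$, then
\[
1-p_t\ge\min\left\{1,\sqrt{\frac{L_t}{2N_{j_t,t}}}\right\}\ge\frac{\sqrt{L_t/L}}{2\sqrt{u_t}/c_{j_t}+3\sqrt2}\ge\frac{L_t}{L}z_t .
\]
If $j_t=0$, then $z_t=0$. In either case,
\begin{equation}\label{eq:inst}
g_t\ge\frac{L_t}{L}z_t+\Bigl(1-\frac\omega5\Bigr)M_{j_t}.
\end{equation}

\paragraph{Lower bound on cumulative regret.}
For $t>T/2$, we have $L_t\ge L/2$ and $h(u_t)\ge1/(7\sqrt T)$. Then~\eqref{eq:each} and~\eqref{eq:inst} give $g_t\ge\Psi/(14T)$. Our event has probability at least $1/2$, so $\E[R_T]\ge\Psi/56$.

For the sharp bound, we may assume that $\gamma$ is less than a small universal constant. Let $t_0=\lfloor T/L\rfloor$. Sort the rounds $t>t_0$ by decreasing $j_t$, breaking ties by increasing $t$. The round in position $v$ has $u_t\le t_0+v$. Both $c_{j_t}$ and $h(t_0+v)$ are nonincreasing in this order. By Chebyshev's sum inequality,
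\[
\sum_{t>t_0}z_t\ge\frac1{T-t_0}\Bigl(\sum_{t>t_0}c_{j_t}\Bigr)\sum_{u=t_0+1}^Th(u).
\]
Using $1/(1+x)\ge1-x^{2/3}$ for $x\ge0$, and $\gamma\ge T^{-1/6}$,
\[
\sum_{u=t_0+1}^Th(u)\ge\sum_{u=t_0+1}^T\frac1{2\sqrt u}-C\omega^{2/3}T^{1/3}\sum_{u=1}^Tu^{-5/6}\ge(1-C\gamma)\sqrt T .
\]

\paragraph{Putting it all together.}
For $t>t_0$, we have $L_t/L\ge1-(\ln L)/L\ge1-C\gamma$. Also $\omega\le\gamma$. Hence~\eqref{eq:inst} and~\eqref{eq:each} give
\[
\sum_tg_t\ge(1-C\gamma)\sum_{t>t_0}\Bigl(M_{j_t}+\frac{c_{j_t}}{\sqrt T}\Bigr)\ge(1-C\gamma)\Bigl(1-\frac1L\Bigr)\Psi .
\]
Multiplying by the probability of our event, which is at least $1-2/T$, completes the proof.
\end{proof}

One might hope that $\mathcal R(\cP)\sim\Psi$ whenever $\Psi=o(T)$. One might also hope to compete with the informed seller for each value vector, rather than in the worst case over values. The next result, proved in Appendix~\ref{app:limits}, rules out both.

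\begin{proposition}\label{prop:limits}
Let $\eta=T^{-3}$, let the thresholds equal $\LB_{i,t}$, and let $T\to\infty$.
\begin{enumerate}
\item[(a)] Suppose $d=T^{1/4}$ is an integer, $\cP$ is uniform, and all reviews are Bernoulli$(1/2)$. Then every seller has $\E[R_T]\ge(33/32-o(1))\Psi$.
\item[(b)] There are two instances with $d=2$ and the same $\cP$ such that every algorithm, on one of them, has expected regret at least $cT^{1/10}/\ln T$ times that of a seller who knows the instance.
\end{enumerate}
\end{proposition}

\section{Buyers who may not leave a review}\label{sec:silent}

Suppose now that a purchasing buyer of type $i$ leaves a review with probability $\pi_i>0$, independently of everything else. Thresholds are still at least $\LB_{i,t}$, computed from the reviews that were left.

\begin{theorem}\label{thm:silent}
There is an algorithm that is given $T$, $\eta$ and a number $D\ge\sum_i1/\pi_i$, observes only the purchase decisions, and has $\E[R_T]\le C(DLT^2)^{1/3}$.

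Conversely, for any $d\ge2$ and any $\pi_1,\dots,\pi_d$ with $D=\sum_i1/\pi_i\le T/L$, there is an instance on which even a fully informed seller has $\E[R_T]\ge(DLT^2)^{1/3}/32$.
\end{theorem}

Purchase data can overstate demand, because buyers may be more trusting than $\LB_{i,t}$ for a while and then stop. The algorithm therefore never rejects a price because another price did well. It rejects a price only for missing a target that stays above the optimal revenue. The algorithm and the proof are in Appendix~\ref{app:silent}.

\section{Conclusion}

Knowing the \emph{ex-ante} values does not change the leading term of the minimax regret. For each type distribution, it changes the worst-case regret by at most a constant factor. On individual instances, however, it can be worth a polynomial factor.

\paragraph{Future directions.}
When $\ln d$ is comparable to $L$, we determine $\mathcal R(\cP)$ for a given $\cP$ only up to a constant factor. Proposition~\ref{prop:limits}(a) shows that the exact answer must then account for the noise in the reviews. We also do not know the leading constant in Theorem~\ref{thm:silent}. Finally, like the algorithm of~\cite{GHKV}, ours takes $\eta$ as input, and it would be interesting to learn the buyers' level of caution instead.

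\appendix

\section{Concentration bounds}\label{app:conc}

Both lemmas are variants of standard inequalities.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
For a binomial variable with mean $\mu$, the Chernoff bound for either tail at $k$ is $\exp(-k\ln(k/\mu)+k-\mu)$. This is at most $\exp(-(\sqrt k-\sqrt\mu)^2)$, because $\ln(k/\mu)\ge2(1-\sqrt{\mu/k})$.

Let $X=X_{i,u}$, $\mu=uq_i$ and $x=\sqrt{3\ln T}$. For $k=(\sqrt\mu+1+x)^2$, we have $k-1\ge(\sqrt\mu+x)^2$. Hence
\[
\Pr[X\ge k]\le\E[X\Ind(X\ge k)]=\mu\Pr[\Bin(u-1,q_i)\ge k-1]\le\mu e^{-x^2}.
\]
The event $\sqrt X<\sqrt\mu-1-x$ is empty unless $\mu>1$, so its probability is also at most $\mu e^{-x^2}$. Summing over $i$ and $u$ gives at most $2T^2e^{-x^2}=2/T$. Finally, $1+x\le3\sqrt L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
By Hoeffding's lemma, $\exp(4xN(\bar v_N-\theta)-2x^2N)$ is a nonnegative supermartingale started at $1$. It exceeds $e^{2N_0x^2}$ if $\bar v_N-\theta>x$ for some $N\ge N_0$. Apply Ville's inequality, and argue symmetrically for the other tail.
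\end{proof}

\section{The minimax constant (Corollary~\ref{cor:main})}\label{app:minimax}

\begin{lemma}\label{lem:kappa}
We have $d-1\le\kappa_d^3\le3(d-1)$ and $\kappa_d^3/d\to3$. Let $\rho=(2L/T)^{1/3}$. If $d\ge2$ and $\kappa_d\rho\le1/2$, then
\[
\kappa_d\rho T\le\sup_{\cP}\Psi\le\kappa_d\rho T+2\sqrt{LT}.
\]
\end{lemma}

\begin{proof}
With $y=\kappa_{j-1}/\kappa_j=1-\kappa_j^{-3}\in[0,1)$, we have $\kappa_j^3-\kappa_{j-1}^3=1+y+y^2$. This lies in $[1,3]$, so $\kappa_j\to\infty$ and the difference tends to $3$.

Sort the $q_i$ in decreasing order, and let $M_j=\sum_{i>j}q_i$. The minimum of $\psi$ is attained at $\emptyset$ or at an initial segment $[j]$, and
\[
\psi([j])=TM_j+\rho T\sqrt{\rho/q_j}.
\]
For the lower bound, take $q_j=\rho\kappa_j^{-2}$ for $j\ge2$. Then $M_j=\rho(\kappa_d-\kappa_j)$ for $j\ge1$, and $q_1\ge1/2$. So $\psi([j])=\kappa_d\rho T$ for $j\ge2$, and $\psi([1])$ and $\psi(\emptyset)$ are larger.

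For the upper bound, suppose $\Psi>\kappa_d\rho T$. We show by downward induction that $M_j\le\rho(\kappa_d-\kappa_j)$. This is clear for $j=d$. If it holds for some $j\ge2$, then $\psi([j])>\kappa_d\rho T$ forces $q_j<\rho\kappa_j^{-2}=\rho(\kappa_j-\kappa_{j-1})$, so it holds for $j-1$. Thus $M_1\le\kappa_d\rho\le1/2$, and $\psi([1])\le\kappa_d\rho T+2\sqrt{LT}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Parts (a) and (b) follow directly from Theorems~\ref{thm:upper} and~\ref{thm:lower}. For fixed $\cP$ and $\eta$, the minimizer of $\psi$ is $[d]$ once $T$ is large.

For (c), note that $\rho T=(2LT^2)^{1/3}$. If $\kappa_d\rho>1/2$, then $dL/T\ge c$, and the claim follows from $0\le\mathcal R_d\le T$. Otherwise, combine Lemma~\ref{lem:kappa} with the two theorems. For every $\cP$, we have $\gamma\le L^{-1/3}+C(dL/T)^{1/9}$. Relative to $\kappa_d\rho T$, the term $d^{1/3}T^{2/3}$ is $O(L^{-1/3})$, and $\sqrt{LT}$ is $O((L/T)^{1/6})$.
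\end{proof}

\section{Proof of Proposition~\ref{prop:limits}}\label{app:limits}

Here $L=4\ln T$. By Hoeffding's inequality and a union bound, the event
\[
\mathcal H=\Bigl\{|\bar v_{i,N}-\theta_i|\le\sqrt{\ln(1/\eta)/(2N)}\text{ for all $i$ and all }N\le T\Bigr\}
\]
fails with probability at most $2dT\eta\le1/T$ for large $T$. On $\mathcal H$, no type is ever willing to pay more than its value, so the conditional expected regret of each round is nonnegative. The complement of $\mathcal H$ affects the expected regret by $O(1)$.

\paragraph{Part (a).}
For large $T$, we have $\Psi=\sqrt{2LdT}$. Let $N_0=2T/d$ and $y=\sqrt{d\ln d/(32T)}$. Call type $i$ \emph{unlucky} if
\[
\bar v_{i,N}\le\tfrac12-y+L^{1/4}/\sqrt N\qquad\text{for all }N\le N_0 .
\]
Suppose for a moment that its reviews were Bernoulli$(1/2-y)$. By Lemma~\ref{lem:max}, this condition would fail on each range $2^k\le N<2^{k+1}$ with probability at most $2e^{-\sqrt L}$. So the type would be unlucky with probability at least $1/2$ for large $T$.

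The Kullback--Leibler divergence of this law of the first $N_0$ reviews from the true law is at most $4N_0y^2=\frac14\ln d$. By data processing, the true probability $\alpha$ of being unlucky satisfies $\frac12\ln(1/\alpha)-\ln2\le\frac14\ln d$. Thus $\alpha\ge1/(4\sqrt d)$. The types have independent value sequences, so with probability $1-o(1)$ some type $i$ is unlucky.

Assume also $\mathcal H$, and~\eqref{eq:count} for the arrival counts. Uniformly for $t\ge T/L$, we have $N_{i,t}\le(1+o(1))t/d\le N_0$, and hence
\[
\LB_{i,t}\le\tfrac12-y-(1-o(1))\sqrt{Ld/(2t)}.
\]
If type $i$ is willing in such a round, the regret of the round is at least $y+(1-o(1))\sqrt{Ld/(2t)}$. If it is not, the regret is at least $1/(2d)$, which is larger for large $T$. Summing gives $\E[R_T]\ge(1-o(1))(Ty+\Psi)$, and $Ty=\Psi/32$.

\paragraph{Part (b).}
Let $x=T^{-3/10}$ and $\cP=(1-x,x)$. Reviews of type 1 always equal $1/2$. In instance $\pm$, reviews of type 2 are Bernoulli$(1/2\pm2x)$. The optimal revenues are $1/2$ in instance $+$ and $(1-x)/2$ in instance $-$.

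In instance $-$, the informed seller posts $\LB_{1,t}$ and has regret $O(\sqrt{LT})$. In instance $+$, he posts $\min_i\LB_{i,t}$. On $\mathcal H$ and~\eqref{eq:count}, this gives $\LB_{i,t}\ge\theta_i-C\sqrt{L/(q_it)}$. So his regret is at most
\[
C\sqrt{LT}+\sum_t\bigl(C\sqrt{L/(xt)}-2x\bigr)_+\le C\sqrt{LT}+CL/x^2=O(LT^{3/5}).
\]

Now take any algorithm, and let $K$ count the rounds in which type 2 is willing. In instance $-$, on $\mathcal H$, each such round has regret at least $3x/2$. So $\E_-[R_T]\ge x\,\E_-[K]-O(1)$. By the chain rule, the divergence between the two laws of the interaction is at most $Cx^2\cdot x\,\E_-[K]$.

Suppose $\E_-[R_T]\le cx^{-2}=cT^{3/5}$ for a small enough $c$. Then $\E_-[K]\le2cx^{-3}=o(T)$, and the divergence is at most $1/8$. The inequalities of Markov and Pinsker give $\Pr_+[K\le T/2]\ge1/2$. In instance $+$, every round has nonnegative regret, and a round in which type 2 is unwilling has regret at least $x/2$. Hence $\E_+[R_T]\ge T^{7/10}/8$. In either case, the ratio to the informed seller's regret is at least $cT^{1/10}/L$.\qed

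\section{Proof of Theorem~\ref{thm:silent}}\label{app:silent}

Put $\varepsilon=(DL/T)^{1/3}$. We may assume $\varepsilon\le1$. In this appendix, let
\[
\lambda=\varepsilon/D,\qquad w_s=7\sqrt{L/(\lambda s)},\qquad V=V([d]),
\]
and let $p^*$ attain $V$. Note that $L/\lambda=\varepsilon^2T$, so $w_s\ge w_T=7\varepsilon$ for $s\le T$.

\paragraph{Algorithm.}
Keep a target $U$, initially $1$, and perform \emph{sweeps} until the horizon. A sweep starts at price $0$, and its rounds are numbered $s=1,2,\dots$. A \emph{visit} consists of the rounds of a sweep spent at one price $p$. After each round, raise the price by $\varepsilon$ if the $k$ rounds of the current visit satisfy
\begin{equation}\label{eq:test}
\sum_{s'\text{ in the visit}}(U-3w_{s'}-pb_{s'})>2\sqrt{kL}.
\end{equation}
If the price exceeds $1$ after round $s$, replace $U$ by $U-w_s$ and start a new sweep.

\paragraph{A good event.}
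Let $G=\{i:q_i\pi_i\ge\lambda\}$. Then $q([d]\setminus G)\le\lambda D=\varepsilon$ and $|G|\le1/\lambda\le T$. Toss each buyer's review coin when she arrives. By the Chernoff, Hoeffding and Azuma inequalities and a union bound, the following all hold with probability at least $1-1/T$.
\begin{enumerate}
\item[(i)] For each $i\in G$, every window of $s\ge40L/\lambda$ consecutive rounds contains at least $\lambda s/2$ buyers of type $i$ who would leave a review.
\item[(ii)] For each $i\in G$ and $N\le T$, the first $N$ reviews of type $i$ have mean at least $\theta_i-\sqrt{2L/N}$.
\item[(iii)] In every window of $k$ rounds, the revenue is within $2\sqrt{kL}$ of the sum of its conditional expectations.
\end{enumerate}
Assume this event; its complement costs at most $1$.

If $i\in G$ is willing in the first $s-1$ rounds of a sweep, then its lower confidence bound in round $s$ is at least $(\theta_i-w_s)_+$. Indeed, if $s-1<40L/\lambda$ then $w_s\ge1$. Otherwise, (i) and (ii) bound the loss by $3\sqrt{L/(\lambda(s-1))}\le w_s$.

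\paragraph{The target stays above $V$.}
Fix a sweep and let $\Gamma=U-V$. We claim that if $\Gamma\le w_s$, then the price after round $s$ is at most $(p^*-w_s)_+$.

We use induction on $s$, noting that $w_s$ is decreasing. The price in each round $s'\le s$ was at most $(p^*-w_{s'})_+$. So all types in $G$ with $\theta_i\ge p^*$ were willing in all these rounds. Let $p$ be the price in round $s$. If $p+\varepsilon\le p^*-w_s$, the claim holds whether or not the price is raised. Otherwise, each round $s'$ of the current visit had conditional expected revenue at least
\[
V-w_s-2\varepsilon\ge U-3w_{s'}.
\]
By (iii), the test~\eqref{eq:test} fails and the price stays at $p$. This proves the claim.

Consequently, a sweep can end after round $s$ only if $\Gamma>w_s$. So $U\ge V$ at all times.

\paragraph{Summing the regret.}
Consider a sweep that runs for $s$ rounds. The test~\eqref{eq:test} failed before the last round of each visit. So for a visit of length $k$, its left side is at most $2\sqrt{(k-1)L}+1\le3\sqrt{kL}$. There are at most $1+1/\varepsilon\le2/\lambda$ visits. By Cauchy--Schwarz, these left sides sum to at most $3\sqrt{2sL/\lambda}\le sw_s$. Since $\sum_{s'\le s}w_{s'}\le2sw_s$, the regret of the sweep is at most
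\[
s(7w_s-\Gamma).
\]
An unfinished last sweep therefore costs at most $7Tw_T=49\varepsilon T$. A finished sweep with positive regret has $w_s<\Gamma<7w_s$. It costs at most $CL/(\lambda\Gamma)$, and it multiplies $\Gamma$ by at most $6/7$. The gap $\Gamma$ never increases, and it exceeds $\varepsilon$ in every finished sweep. These costs are thus bounded by a geometric series with sum at most $CL/(\lambda\varepsilon)=C\varepsilon T$. This proves the upper bound.

\paragraph{Lower bound.}
Let type 1 have the largest $\pi_i$. Put $q_i=\varepsilon/(2D\pi_i)$ for $i\ge2$, and give type 1 the remaining probability. The types $i\ge2$ have total probability between $\varepsilon/4$ and $\varepsilon/2$. Let all values equal $1$, and let the thresholds equal $\LB_{i,t}$.

Apply Lemma~\ref{lem:count} with the probabilities $q_i\pi_i$. With probability at least $1/2$, for all $i\ge2$ and all $t$,
\[
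\sqrt{N_{i,t}}\le\sqrt{\varepsilon T/(2D)}+3\sqrt L\le4\sqrt L/\varepsilon .
\]
Consider a round $t>T/2$, so that $L_t\ge L/2$. If some type $i\ge2$ is willing, the price is at most $1-\varepsilon/8$. Otherwise, the probability of a sale is at most $1-\varepsilon/4$. Every round has nonnegative regret, so $\E[R_T]\ge\varepsilon T/32$.\qed

\end{document}
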